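\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Harmonic functions on BGD domains]{Harmonic functions on BGD domains in p.c.f.\ self-similar sets: short proofs and an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Qiu proved two theorems on domains with graph-directed boundary in p.c.f.\ self-similar sets. The hitting probability of the resistance boundary is given by products of finitely many flux transfer matrices, and the energy of a harmonic function is comparable to a sum of squared differences of its boundary averages. We give short, self-contained proofs of both theorems under the original hypotheses. The first follows by pairing the Green function with one test function. The second follows from a telescoping sum and the equivalence of norms in finite dimensions. The telescoping sum also gives an exact formula for the energy.
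\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec1}

Let $f$ be a continuous function on the unit circle and $u$ its harmonic extension to the disc $\mathbb D$. Two classical formulas describe $u$ in terms of $f$:
\[
u(z)=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{it}-z|^2}f(e^{it})\,dt,
\qquad
\int_{\mathbb D}|\nabla u|^2=2\pi\sum_{n\in\mathbb Z}|n|\,|\widehat f(n)|^2 .
\]
The first gives the distribution of the point where Brownian motion leaves the disc. The second tells which boundary data have finite energy.

On a post-critically finite (p.c.f.) self-similar set $K$, Kigami's theory \cite{K} provides a self-similar energy in place of the Dirichlet integral, and one can look for analogues of both formulas on a domain $\Omega\subset K$. Owen and Strichartz \cite{OS} found them for the Sierpinski gasket with its bottom line removed, by expanding the boundary data in Haar functions. Other domains in gaskets were treated in \cite{GKQS,LS,CQ}, and Kigami and Takahashi \cite{KT} studied the domain of \cite{OS} as a resistance space with a tree structure. Related trace theorems are due to Jonsson \cite{J} and Hino and Kumagai \cite{HK}, and, for reflected diffusions on uniform domains, to Kajino and Murugan \cite{KM} and Cao and Chen \cite{CC}.

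Gu and Qiu \cite{GQ} introduced a class of domains in general p.c.f.\ sets, defined by a \emph{boundary graph-directed} (BGD) condition. After identifying the resistance boundary of such a domain with a space of infinite words, they proved the two theorems described in the abstract \cite[Theorems 5.5 and 6.2]{GQ}. We reprove them here as Theorems \ref{thm:hit} and \ref{thm:energy}.

For the hitting probability, the proof in \cite{GQ} shows that the matrix products define a positive, consistent set function, follows the flux of a unit flow through successive generations of cells, and applies the Gauss--Green formula on shorted networks. We instead obtain a recursion for the harmonic extension itself, in one computation (Lemma \ref{lem:rec}). Positivity and consistency then need no separate proof. Traces to networks, the strong maximum principle and the Kolmogorov extension theorem are not used.

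For the energy, the proof in \cite{GQ} builds an extension of the boundary data layer by layer and controls the overlaps of the layers. The reverse inequality uses estimates of Neumann derivatives. We instead subtract from the energy of a harmonic function the energies of the corresponding harmonic functions on the subdomains of the next generation. These differences telescope. Each is a quadratic form of finite rank, so both inequalities reduce to an inspection of null spaces (Lemma \ref{lem:local}). The argument also yields the identity \eqref{eq:identity}.

The setting, the matrices and the statements come from \cite{GQ}. So do the idea of testing against the Green function and the chaining and separation ideas behind our Section \ref{sec4}. We use no result of \cite{GQ}, and we prove the description of the boundary as well. Exact energy formulas in terms of boundary averages were known for special domains in the gasket \cite{OS,GKQS} and for trees, by Kigami \cite{Ktree}. Identity \eqref{eq:identity} is their counterpart for BGD domains, where a subdomain may be attached at several points. Comparing quadratic forms through their null spaces is a standard device in analysis on fractals.

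Section \ref{sec2} lists the facts we need about p.c.f.\ sets. Section \ref{sec3} recalls the BGD condition, and Section \ref{sec4} treats the resistance boundary and the Dirichlet problem. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}, which are independent of each other apart from notation. Section \ref{sec7} contains an example.

The letter $C$ denotes a positive constant that depends only on $K$, its energy and the given family of domains, and may change from line to line. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$, and $\osc_Au=\sup_{x,y\in A}|u(x)-u(y)|$.

\section{\bf Preliminaries}\label{sec2}

Let $K$ be a connected p.c.f.\ self-similar set in a complete metric space $(X,d)$, generated by injective contractions $F_1,\dots,F_N$, and let $V_0$ be its finite boundary. Put $\Sigma=\{1,\dots,N\}$. For $\omega\in\Sigma^n$ write $F_\omega=F_{\omega_1}\circ\dots\circ F_{\omega_n}$ and call $F_\omega(K)$ an \emph{$n$-cell}. Let $V_n=\bigcup_{\omega\in\Sigma^n}F_\omega(V_0)$, and let $U_n(x)$ be the union of the $n$-cells containing $x$.

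We fix a regular harmonic structure on $K$, with weights $r_1,\dots,r_N\in(0,1)$ and resistance form $(\E,\F)$. Write $\E[u]=\E(u,u)$, $r_\omega=r_{\omega_1}\cdots r_{\omega_n}$ and $r_{\max}=\max_kr_k$. The following facts are in \cite[Sections 1.3 and 3.1--3.3]{K}.

\begin{itemize}
\item[(P1)] $V_n\subset V_{n+1}$, and $F_\omega(K)\cap F_\tau(K)=F_\omega(V_0)\cap F_\tau(V_0)$ for distinct $\omega,\tau\in\Sigma^n$. The sets $U_n(x)$ form a neighborhood base at $x$.
\item[(P2)] For $u\in C(K)$, the energy $\E[u]\in[0,\infty]$ is the increasing limit of sums $\sum_{x,y\in V_m}c_m(x,y)(u(x)-u(y))^2$ with $c_m\ge0$. We have $\F=\{u\in C(K):\E[u]<\infty\}$ and $\E[u]=\sum_{\omega\in\Sigma^n}r_\omega^{-1}\E[u\circ F_\omega]$.
\item[(P3)] Let $\mathcal H$ be the space of $h\in\F$ such that $\E(h,v)=0$ for all $v\in\F$ vanishing on $V_0$. Every function on $V_0$ has exactly one extension in $\mathcal H$.
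\item[(P4)] $R(x,y)=\sup\{|u(x)-u(y)|^2:u\in\F,\ \E[u]\le1\}$ is a metric inducing the topology of $K$. In particular $(\osc_Ku)^2\le C\E[u]$.
\end{itemize}

We also need an elementary fact about quadratic forms.

\begin{lemma}\label{lem:lin}
Let $A$ and $B$ be nonnegative quadratic forms on a real vector space $Y$. Suppose that the null space $Z=\{y:B[y]=0\}$ has finite codimension and that $A$ vanishes on $Z$. Then $A\le cB$ for some constant $c$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality both forms descend to the finite-dimensional space $Y/Z$, on which $B$ is positive definite.
\end{proof}

\section{\bf Boundary graph-directed condition}\label{sec3}

Let $\Omega_1,\dots,\Omega_P$ be distinct nonempty connected open subsets of $K$, whose topological boundaries $D_1,\dots,D_P$ in $K$ are nonempty. From now on we assume the condition of \cite{GQ}:

\medskip
\noindent(BGD)\quad\emph{Whenever $F_k(K)$ meets both $\Omega_i$ and $D_i$, there is an index $j$ with $\Omega_i\cap F_k(K)=F_k(\Omega_j)$ and $D_i\cap F_k(K)=F_k(D_j)$.}
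\medskip

Each such pair $(i,k)$ defines an edge $\gamma$ from $i$ to $T(\gamma)=j$, with $\Phi_\gamma=F_k$ and $r_\gamma=r_k$. Let $\Gamma(i)$ be the set of edges leaving $i$. It is nonempty, since $U_1(x)$ meets $\Omega_i$ for $x\in D_i$.

Let $\Gamma_n(i)$, $\Gamma_*(i)$ and $\Gamma_\infty(i)$ be the sets of paths from $i$ of length $n$, of finite length and of infinite length. We write $|\gamma|$ for the length of a path and $[\gamma]_n$ for its first $n$ edges. For $\gamma=\gamma_1\cdots\gamma_n$ put
\begin{gather*}
T(\gamma)=T(\gamma_n),\qquad \Phi_\gamma=\Phi_{\gamma_1}\circ\dots\circ\Phi_{\gamma_n},\qquad r_\gamma=r_{\gamma_1}\cdots r_{\gamma_n},\\
\Omega_\gamma=\Phi_\gamma(\Omega_{T(\gamma)}),\qquad V^{(i)}=\Omega_i\cap V_0,\qquad V^{(\gamma)}=V^{(T(\gamma))}.
\end{gather*}
The empty path from $i$ has $T=i$, $\Phi=\mathrm{id}$ and $r=1$. The sets $V^{(i)}$ may be empty.

With respect to $\Omega_i$, call a cell \emph{full} if it lies in $\Omega_i$, and \emph{cut} if it meets both $\Omega_i$ and $K\setminus\Omega_i$. Cells are connected, so a cell is cut exactly when it meets both $\Omega_i$ and $D_i$. By (BGD) and induction on $n$, the cut $n$-cells are the cells $\Phi_\gamma(K)$ with $\gamma\in\Gamma_n(i)$, and $\Omega_i\cap\Phi_\gamma(K)=\Omega_\gamma$. Hence, if $K_{i,n}$ is the union of the full $n$-cells,
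\begin{equation}\label{eq:cover}
\Omega_i=K_{i,n}\cup\bigcup_{\gamma\in\Gamma_n(i)}\Omega_\gamma ,
\end{equation}
and all these sets are relatively closed in $\Omega_i$.

For $u\in C(\Omega_i)$ define
\[
\E_{i,n}[u]=\sum_{\omega\in\Sigma^n:\ F_\omega(K)\subset\Omega_i}r_\omega^{-1}\E[u\circ F_\omega],
\qquad \E_i[u]=\lim_{n\to\infty}\E_{i,n}[u].
\]
The limit is increasing by (P2). It is the sum of the energies of $u$ on the maximal full cells, that is, the energy $\E_{\Omega_i}[u]$ of \cite{GQ}. Let $\F_i=\{u\in C(\Omega_i):\E_i[u]<\infty\}$. Sorting the small full cells by the $n$-cell that contains them gives
\begin{equation}\label{eq:split}
\E_i[u]=\E_{i,n}[u]+\sum_{\gamma\in\Gamma_n(i)}r_\gamma^{-1}\E_{T(\gamma)}[u\circ\Phi_\gamma].
\end{equation}

\begin{lemma}\label{lem:compact}
Let $A\subset\Omega_i$ be compact. For all large $n$, no cut $n$-cell meets $A$, and $A$ lies in one component of $K_{i,n}$. For such $n$ there is $c<\infty$ with $(\osc_Au)^2\le c\,\E_{i,n}[u]$ for all $u\in C(\Omega_i)$.
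\end{lemma}

\begin{proof}
The set $A$ has positive distance from $K\setminus\Omega_i$, which gives the first claim. Call two points of $\Omega_i$ equivalent if they lie in one component of $K_{i,n}$ for all large $n$. Each $x\in\Omega_i$ has a connected neighborhood $U_n(x)\subset K_{i,n}$ for large $n$. So the equivalence classes are open, and there is only one. Covering $A$ by finitely many such neighborhoods gives the second claim. Finally, the oscillation on a connected union of cells is at most the sum of the oscillations on these cells, and (P4) applies to each.
\end{proof}

\begin{lemma}\label{lem:glue}
{\rm(i)} Every function on $V^{(i)}$ extends to an element of $\F_i$ with compact support in $\Omega_i$.

{\rm(ii)} Let $c\in\mathbb R$. For each $\gamma\in\Gamma_n(i)$, let $w_\gamma\in\F_{T(\gamma)}$ be equal to $c$ on $V^{(\gamma)}$. Then there is $w\in\F_i$ such that $w\circ\Phi_\gamma=w_\gamma$ for all $\gamma\in\Gamma_n(i)$, and $w=c$ on $K_{i,n}\cup V^{(i)}$.
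\end{lemma}

\begin{proof}
(i) Choose $m$ with $U_m(q)\subset\Omega_i$ for all $q\in V^{(i)}$. Extend the function by zero to $V_m$, and then into each $m$-cell by (P3).

(ii) By (P1), a point of $\Omega_\gamma$ that lies in another $n$-cell or in $V_0$ belongs to $\Phi_\gamma(V^{(\gamma)})$. So the prescriptions agree on overlaps. The function $w$ is continuous by \eqref{eq:cover} and has finite energy by \eqref{eq:split}.
\end{proof}

\section{\bf Resistance boundary}\label{sec4}

\begin{lemma}\label{lem:osc}
For all $u\in\F_i$ we have $(\osc_{\Omega_i}u)^2\le C\E_i[u]$.
\end{lemma}

\begin{proof}
Fix a point $x_j\in\Omega_j$ for each $j$, and consider the compact sets
\[
A_j=K_{j,1}\cup\{x_j\}\cup\{\Phi_\gamma(x_{T(\gamma)}):\gamma\in\Gamma(j)\}\subset\Omega_j .
\]
Given $x\in\Omega_i$, take a full cell of least level containing $x$. Its parent is cut, so $x\in\Phi_\gamma(K_{T(\gamma),1})$ for some $m\ge0$ and $\gamma\in\Gamma_m(i)$. Put $y_l=\Phi_{[\gamma]_l}(x_{T([\gamma]_l)})$ for $0\le l\le m$, and $y_{m+1}=x$. Both $y_l$ and $y_{l+1}$ lie in $\Phi_{[\gamma]_l}(A_{T([\gamma]_l)})$. Lemma \ref{lem:compact} and \eqref{eq:split} give
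\[
|u(y_l)-u(y_{l+1})|^2\le C\E_{T([\gamma]_l)}[u\circ\Phi_{[\gamma]_l}]\le Cr_{\max}^{\,l}\E_i[u].
\]
Take square roots and sum over $l$, noting that $y_0=x_i$.
\end{proof}

The resistance metric of $\Omega_i$ is
\[
R_i(x,y)=\sup\{|u(x)-u(y)|^2:u\in\F_i,\ \E_i[u]\le1\}.
\]
Restricting functions from $K$ shows that $R\le R_i$. Let $\widetilde\Omega_i$ be the completion of $\Omega_i$ under $R_i$, or equivalently under $R_i^{1/2}$. The \emph{resistance boundary} is $\partial\Omega_i=\widetilde\Omega_i\setminus\Omega_i$. Every $u\in\F_i$ is Lipschitz for $R_i^{1/2}$, and we identify it with its continuous extension to $\widetilde\Omega_i$. We give $\Gamma_\infty(i)$ the product topology.

\begin{proposition}[{cf.\ \cite[Theorem 4.4]{GQ}}]\label{prop:bdry}
The space $\widetilde\Omega_i$ is compact and induces the original topology on $\Omega_i$. For $\xi\in\Gamma_\infty(i)$, the closures in $\widetilde\Omega_i$ of the sets $\Omega_{[\xi]_n}$ have exactly one common point $z(\xi)$, and $z$ is a homeomorphism of $\Gamma_\infty(i)$ onto $\partial\Omega_i$. For each $\gamma\in\Gamma_*(i)$, the indicator function of
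\[
\partial\Omega_\gamma:=\{z(\xi):\xi\text{ begins with }\gamma\}
\]
is the restriction to $\partial\Omega_i$ of an element of $\F_i$.
\end{proposition}

\begin{proof}
By (P4), Lemma \ref{lem:osc} and \eqref{eq:split}, each full $n$-cell and each $\Omega_\gamma$ with $|\gamma|=n$ has $R_i$-diameter at most $Cr_{\max}^n$. So $\Omega_i$ is totally bounded by \eqref{eq:cover}, and $\widetilde\Omega_i$ is compact. The same bound shows that the neighborhoods $U_n(x)$ of $x\in\Omega_i$ shrink to $x$ in $R_i$. Together with $R\le R_i$, this shows that the two topologies agree on $\Omega_i$. The bound also shows that $z$ is well defined and continuous.

The sets $\Omega_\gamma$ are relatively closed in $\Omega_i$, and no point of $\Omega_i$ lies in cut cells of all levels. Hence $z(\xi)\in\partial\Omega_i$. Conversely, let $y\in\partial\Omega_i$. Since $K_{i,n}$ is compact, \eqref{eq:cover} shows that for each $n$ the point $y$ lies in the closure of some $\Omega_\gamma$ with $|\gamma|=n$. These paths $\gamma$ form an infinite, locally finite tree, and K\"onig's lemma gives $\xi$ with $z(\xi)=y$.

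Now fix $\gamma\in\Gamma_n(i)$. By Lemma \ref{lem:glue}(i), there is a compactly supported $b\in\F_{T(\gamma)}$ equal to $1$ on $V^{(\gamma)}$. Apply Lemma \ref{lem:glue}(ii) with $c=0$, $w_\gamma=1-b$, and $w_\eta=0$ for the other $\eta\in\Gamma_n(i)$. If $\xi$ begins with $\gamma$, then the resulting function $w$ equals $1$ on $\Omega_{[\xi]_m}$ for large $m$, by Lemma \ref{lem:compact}, so $w(z(\xi))=1$. Otherwise $w(z(\xi))=0$. This proves the last claim and shows that $z$ is injective. A continuous bijection of a compact space onto a metric space is a homeomorphism.
\end{proof}

We identify $\partial\Omega_i$ with $\Gamma_\infty(i)$, which is nonempty. For $\gamma\in\Gamma_*(i)$ let $\theta_\gamma:\partial\Omega_{T(\gamma)}\to\partial\Omega_i$ be the map $\xi\mapsto\gamma\xi$. Since $\Phi_\gamma(\Omega_{[\xi]_n})=\Omega_{\gamma[\xi]_n}$, we have
\begin{equation}\label{eq:pull}
(w\circ\Phi_\gamma)|_{\partial\Omega_{T(\gamma)}}=w|_{\partial\Omega_i}\circ\theta_\gamma,\qquad w\in\F_i .
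\end{equation}
Put
\[
\F_i^0=\{v\in\F_i:v|_{\partial\Omega_i}=0\},\qquad \T_i=\{w|_{\partial\Omega_i}:w\in\F_i\}.
\]
The space $\T_i$ contains the locally constant functions, so it is dense in $C(\partial\Omega_i)$. By Lemma \ref{lem:osc}, $\|v\|_\infty^2\le C\E_i[v]$ on $\F_i^0$. By (P2), $\E_i$ is lower semicontinuous under uniform convergence. Hence $(\F_i^0,\E_i)$ is a Hilbert space on which point evaluations are continuous.

A function $u\in C(\widetilde\Omega_i)$ is \emph{harmonic in $\Omega_i$} if $\E_{i,n}[u]<\infty$ for all $n$, and $\E_i(u,v)=0$ for every $v\in\F_i$ with compact support in $\Omega_i$. Here $\E_i(u,v)$ means $\E_{i,n}(u,v)$ for any $n$ such that no cut $n$-cell meets the support of $v$.

\begin{proposition}\label{prop:dir}
Each $f\in C(\partial\Omega_i)$ has a unique extension $H_if\in C(\widetilde\Omega_i)$ harmonic in $\Omega_i$. The operator $H_i$ is linear, $\min f\le H_if\le\max f$, and $f\mapsto\E_{i,n}[H_if]$ is continuous on $C(\partial\Omega_i)$ for each $n$. If $f\in\T_i$, then $H_if$ belongs to $\F_i$ and is orthogonal to $\F_i^0$. Consequently
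\begin{equation}\label{eq:pyth}
\E_i[w]=\E_i[H_if]+\E_i[w-H_if]\qquad\text{if }w\in\F_i,\ w|_{\partial\Omega_i}=f .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be harmonic and $c>\max_{\partial\Omega_i}u$. Then $v=(u-c)^+$ has compact support in $\Omega_i$, and $v\in\F_i$ by (P2). The inequality $(s^+-t^+)^2\le(s-t)(s^+-t^+)$ gives $\E_i[v]\le\E_i(u,v)=0$, so $v=0$. This proves the maximum principle, and with it uniqueness.

If $f=w|_{\partial\Omega_i}$ with $w\in\F_i$, let $v\in\F_i^0$ represent the functional $\E_i(w,\cdot)$ on $\F_i^0$. Then $H_if=w-v$ has the required properties.

For general $f$, take $f_k\in\T_i$ converging uniformly to $f$. By the maximum principle, $H_if_k$ converges uniformly to an extension $u$ of $f$. On a full cell $F_\omega(K)$, testing with functions that vanish outside $F_\omega(K\setminus V_0)$ shows that $(H_if_k)\circ F_\omega\in\mathcal H$. Since $\mathcal H$ is finite-dimensional, uniform convergence in $\mathcal H$ implies convergence in energy. Thus $\E_{i,n}[u-H_if_k]\to0$ for each $n$, and $u$ is harmonic. The same observation gives the continuity of $f\mapsto\E_{i,n}[H_if]$.
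\end{proof}

\section{\bf Hitting probability}\label{sec5}

By Proposition \ref{prop:dir} and the Riesz representation theorem, for each $x\in\Omega_i$ there is a unique Borel probability measure on $\partial\Omega_i$ that represents $f\mapsto H_if(x)$. As in \cite{GQ}, this measure is called the \emph{hitting probability} from $x$; see Remark \ref{rem:process}.

For $p\in\Omega_i$, let $g_{i,p}\in\F_i^0$ be the Green function, defined by
\begin{equation}\label{eq:green}
\E_i(g_{i,p},v)=v(p),\qquad v\in\F_i^0 .
\end{equation}
For $q\in V^{(j)}$, let $\psi_{j,q}$ be the element of $\F_j^0$ of least energy that equals $1$ at $q$ and $0$ on $V^{(j)}\setminus\{q\}$. It exists by Lemma \ref{lem:glue}(i). The \emph{flux transfer matrix} of an edge $\gamma$ from $i$ to $j$ is the $V_0\times V_0$ matrix with entries
\begin{equation}\label{eq:M}
M_\gamma(p,q)=r_\gamma^{-1}\E_j(g_{i,p}\circ\Phi_\gamma,\psi_{j,q}),\qquad p\in V^{(i)},\ q\in V^{(j)},
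\end{equation}
and all other entries zero. For a path, put $M_{\gamma_1\cdots\gamma_m}=M_{\gamma_1}\cdots M_{\gamma_m}$.

These are the matrices of \cite[(5.2)]{GQ}. Indeed, by \eqref{eq:green} and the Cauchy--Schwarz inequality, $g_{i,p}/g_{i,p}(p)$ minimizes the energy among the $v\in\F_i^0$ with $v(p)=1$, and the minimum is $1/g_{i,p}(p)$. So $g_{i,p}$ is this minimizer multiplied by the effective resistance between $p$ and $\partial\Omega_i$, which is the function used there.

Let $\mathbf h_i(f)\in\mathbb R^{V_0}$ be the vector equal to $H_if$ on $V^{(i)}$ and to zero elsewhere.

\begin{lemma}\label{lem:rec}
For every $f\in C(\partial\Omega_i)$,
\begin{equation}\label{eq:rec}
\mathbf h_i(f)=\sum_{\gamma\in\Gamma(i)}M_\gamma\,\mathbf h_{T(\gamma)}(f\circ\theta_\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $f$, so we may assume $f\in\T_i$. Put $u=H_if$ and $u_\gamma=H_{T(\gamma)}(f\circ\theta_\gamma)$. By Lemma \ref{lem:glue}(ii) with $c=0$, there is $w\in\F_i$ vanishing on $K_{i,1}\cup V^{(i)}$ such that
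\[
w\circ\Phi_\gamma=u_\gamma-\sum_{q\in V^{(\gamma)}}u_\gamma(q)\,\psi_{T(\gamma),q},\qquad\gamma\in\Gamma(i).
\]
By \eqref{eq:pull}, $w$ has boundary values $f$, so $u-w\in\F_i^0$. Fix $p\in V^{(i)}$ and write $g=g_{i,p}$. Then $u$ is orthogonal to $g$, and $u_\gamma$ is orthogonal to $g\circ\Phi_\gamma\in\F^0_{T(\gamma)}$. Using $w(p)=0$, \eqref{eq:green} and \eqref{eq:split}, we get
\begin{align*}
u(p)=\E_i(g,u-w)=-\E_i(g,w)
&=-\sum_{\gamma\in\Gamma(i)}r_\gamma^{-1}\E_{T(\gamma)}(g\circ\Phi_\gamma,w\circ\Phi_\gamma)\\
&=\sum_{\gamma\in\Gamma(i)}\sum_{q\in V^{(\gamma)}}M_\gamma(p,q)\,u_\gamma(q).
\end{align*}
For $p\in V_0\setminus V^{(i)}$, the $p$-th entries of both sides of \eqref{eq:rec} are zero.
\end{proof}

Let $\mathbf e_p\in\mathbb R^{V_0}$ be the $p$-th unit vector and $\mathbf 1$ the vector of ones.

\begin{theorem}[{\cite[Theorem 5.5]{GQ}}]\label{thm:hit}
Let $p\in\Omega_i\cap V_0$. There is a unique Borel probability measure $\mu_{i,p}$ on $\partial\Omega_i$ such that
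\begin{equation}\label{eq:mu}
\mu_{i,p}(\partial\Omega_\gamma)=\mathbf e_p^{\,t}M_\gamma\mathbf 1,\qquad\gamma\in\Gamma_m(i),\ m\ge1 .
\end{equation}
It is the hitting probability from $p$. For every $f\in C(\partial\Omega_i)$, the harmonic function $u$ with boundary values $f$ satisfies
\[
u(p)=\int_{\partial\Omega_i}f\,d\mu_{i,p}.
\]
\end{theorem}

\begin{proof}
Let $\mu_{i,p}$ be the hitting probability from $p$. Iterating \eqref{eq:rec} gives
\[
\mathbf h_i(f)=\sum_{\eta\in\Gamma_m(i)}M_\eta\,\mathbf h_{T(\eta)}(f\circ\theta_\eta).
\]
Take for $f$ the indicator function of $\partial\Omega_\gamma$, which is continuous. Only the term $\eta=\gamma$ survives. It equals $M_\gamma\mathbf h_{T(\gamma)}(1)=M_\gamma\mathbf 1$, because the columns of $M_\gamma$ outside $V^{(\gamma)}$ vanish. This is \eqref{eq:mu}. Uniqueness holds because a Borel measure on $\Gamma_\infty(i)$ is determined by its values on cylinders.
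\end{proof}

\begin{remark}
Any other starting point $x\in\Omega_i$ is treated in the same way. Choose $n$ with $x\in K_{i,n}$ and run the proof of Lemma \ref{lem:rec} with $\Gamma_n(i)$ in place of $\Gamma(i)$. For $\eta\in\Gamma_n(i)$, the hitting probability from $x$ then gives $\partial\Omega_{\eta\gamma}$ the mass $\mathbf m_\eta(x)M_\gamma\mathbf 1$. Here $\mathbf m_\eta(x)$ is the row vector defined by \eqref{eq:M} with $x,\eta$ in place of $p,\gamma$.
\end{remark}

\begin{remark}\label{rem:process}
The name ``hitting probability'' has its usual meaning. Let $\nu$ be a finite measure with full support on $\widetilde\Omega_i$. Then $(\E_i,\F_i)$ is a Dirichlet form on $L^2(\nu)$, and it is regular by the Stone--Weierstrass theorem. By Lemma \ref{lem:osc}, points have positive capacity and the extended Dirichlet space is $\F_i$. Let $(X_t)$ be the associated process and $\sigma$ its hitting time of $\partial\Omega_i$. By \cite[Theorem 4.6.5]{FOT}, for $w\in\F_i$ the function $x\mapsto\mathbb E_x[w(X_\sigma);\sigma<\infty]$ belongs to $\F_i$ and is orthogonal to $\F_i^0$. It agrees with $w$ on $\partial\Omega_i$, so it equals $H_i(w|_{\partial\Omega_i})$. Hence $\mu_{i,p}$ is the law of $X_\sigma$ under $\mathbb P_p$.
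\end{remark}

\section{\bf Energy estimates}\label{sec6}

For $f\in C(\partial\Omega_i)$, $\gamma\in\Gamma_*(i)$ and $p\in V^{(\gamma)}$, consider the boundary average
\[
f_{\gamma,p}=\int_{\partial\Omega_{T(\gamma)}}f\circ\theta_\gamma\,d\mu_{T(\gamma),p}=H_{T(\gamma)}(f\circ\theta_\gamma)(p).
\]
The quadratic form
\[
S_i[f]=\sum_{\xi,\eta\in\Gamma(i)}\ \sum_{p\in V^{(\xi)},\,q\in V^{(\eta)}}(f_{\xi,p}-f_{\eta,q})^2
\]
is continuous on $C(\partial\Omega_i)$, and its null space has finite codimension.

For $f\in\T_i$ and $n\ge1$ define
\[
B_{i,n}[f]=\E_i[H_if]-\sum_{\gamma\in\Gamma_n(i)}r_\gamma^{-1}\E_{T(\gamma)}\big[H_{T(\gamma)}(f\circ\theta_\gamma)\big],\qquad B_i=B_{i,1}.
\]
These quadratic forms telescope:
\begin{equation}\label{eq:tele}
B_{i,n}[f]=\sum_{\gamma\in\Gamma_*(i),\ |\gamma|<n}r_\gamma^{-1}B_{T(\gamma)}[f\circ\theta_\gamma].
\end{equation}
Apply \eqref{eq:split} to $u=H_if$, and then \eqref{eq:pyth} to each $u\circ\Phi_\gamma$. This gives
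\begin{equation}\label{eq:defect}
B_{i,n}[f]=\E_{i,n}[u]+\sum_{\gamma\in\Gamma_n(i)}r_\gamma^{-1}\E_{T(\gamma)}\big[u\circ\Phi_\gamma-H_{T(\gamma)}(f\circ\theta_\gamma)\big].
\end{equation}
In particular
\begin{equation}\label{eq:sandwich}
0\le\E_{i,n}[H_if]\le B_{i,n}[f]\le\E_i[H_if],
\end{equation}
and $B_{i,n}$ increases with $n$ by \eqref{eq:tele}.

By Lemma \ref{lem:compact}, we can fix $n_1\ge1$ such that, for every $i$, the finite set $V_1\cap\Omega_i$ lies in one component of $K_{i,n_1}$.

\begin{lemma}\label{lem:local}
On $\T_i$ we have $B_i\le CS_i$ and $S_i\le CB_{i,n_1}$.
\end{lemma}

\begin{proof}
Suppose $S_i[f]=0$. Then there is a constant $c$ such that, for every $\xi\in\Gamma(i)$, the function $H_{T(\xi)}(f\circ\theta_\xi)$ equals $c$ on $V^{(\xi)}$. Lemma \ref{lem:glue}(ii) joins these functions into some $w\in\F_i$ that is constant on $K_{i,1}$ and has boundary values $f$. By \eqref{eq:split} and \eqref{eq:pyth},
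\[
B_i[f]=\E_i[H_if]-\E_i[w]\le0 .
\]
So $B_i[f]=0$, and Lemma \ref{lem:lin} gives the first inequality.

By the first inequality and \eqref{eq:tele}, the null space of $B_{i,n_1}$ has finite codimension. Let $f$ lie in it and put $u=H_if$. Then $\E_{i,n_1}[u]=0$, so $u$ is constant on $V_1\cap\Omega_i$. Also $B_i[f]=0$, so \eqref{eq:defect} gives $u\circ\Phi_\xi=H_{T(\xi)}(f\circ\theta_\xi)$ for $\xi\in\Gamma(i)$. Hence the numbers $f_{\xi,p}=u(\Phi_\xi(p))$ are all equal, that is, $S_i[f]=0$. Lemma \ref{lem:lin} gives the second inequality.
\end{proof}

Since $0\le B_i[f]\le CS_i[f]\le C\|f\|_\infty^2$ on the dense subspace $\T_i$, the form $B_i$ extends continuously to $C(\partial\Omega_i)$. We extend $B_{i,n}$ by \eqref{eq:tele}. Lemma \ref{lem:local} then holds on $C(\partial\Omega_i)$ by continuity. In particular, $B_i[f]$ is a fixed quadratic form in the finitely many differences $f_{\xi,p}-f_{\eta,q}$ with $\xi,\eta\in\Gamma(i)$.

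\begin{theorem}\label{thm:energy}
Let $f\in C(\partial\Omega_i)$ and $u=H_if$. Then
\begin{equation}\label{eq:identity}
\E_i[u]=\sum_{\gamma\in\Gamma_*(i)}r_\gamma^{-1}B_{T(\gamma)}[f\circ\theta_\gamma],
\end{equation}
and
\begin{equation}\label{eq:estimate}
\E_i[u]\asymp\sum_{m=0}^\infty\ \sum_{\gamma\in\Gamma_m(i)}\frac1{r_\gamma}\sum_{\xi,\eta\in\Gamma(T(\gamma))}\ \sum_{p\in V^{(\xi)},\,q\in V^{(\eta)}}(f_{\gamma\xi,p}-f_{\gamma\eta,q})^2 .
\end{equation}
Both statements hold in $[0,\infty]$, and the constants do not depend on $f$.
\end{theorem}

The estimate \eqref{eq:estimate} is \cite[Theorem 6.2]{GQ}.

\begin{proof}
We first check that \eqref{eq:sandwich} holds for every $f\in C(\partial\Omega_i)$. The inequality $\E_{i,n}[H_if]\le B_{i,n}[f]$ extends from $\T_i$ because both sides are continuous in $f$. The inequality $B_{i,n}[f]\le\E_i[H_if]$ is trivial if the right side is infinite, and otherwise $f\in\T_i$. Letting $n\to\infty$ in \eqref{eq:sandwich} and using \eqref{eq:tele} gives \eqref{eq:identity}.

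The right side of \eqref{eq:estimate} is
\[
\mathcal S=\sum_{\gamma\in\Gamma_*(i)}r_\gamma^{-1}S_{T(\gamma)}[f\circ\theta_\gamma].
\]
The first inequality of Lemma \ref{lem:local} and \eqref{eq:identity} give $\E_i[u]\le C\mathcal S$. The second inequality and \eqref{eq:tele} give
\[
\mathcal S\le C\sum_{\gamma\in\Gamma_*(i)}\ \sum_{\eta\in\Gamma_*(T(\gamma)),\ |\eta|<n_1}r_{\gamma\eta}^{-1}B_{T(\gamma\eta)}[f\circ\theta_{\gamma\eta}]\le Cn_1\,\E_i[u],
\]
because a path can be written as $\gamma\eta$ with $|\eta|<n_1$ in at most $n_1$ ways.
\end{proof}

\section{\bf Example}\label{sec7}

We compute \eqref{eq:identity} for the domain of \cite{OS}. Let $K$ be the Sierpinski gasket with vertices $p_1,p_2,p_3$, unit conductances on $V_0$, and $r_1=r_2=r_3=\frac35$. Let $\Omega$ be $K$ without the segment $\overline{p_1p_2}$. Then
\[
\Omega=F_1(\Omega)\cup F_2(\Omega)\cup F_3(K),\qquad \Omega\cap V_0=\{p_3\},
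\]
and the graph has one vertex and two loops, labelled $1$ and $2$. By symmetry and Theorem \ref{thm:hit}, the only nonzero entry of each flux transfer matrix is $M_\gamma(p_3,p_3)=\frac12$. So the hitting probability from $p_3$ is the uniform measure on $\partial\Omega=\{1,2\}^{\mathbb N}$, and $f_\gamma:=f_{\gamma,p_3}$ is the mean of $f$ on the cylinder $\gamma$.

By Lemma \ref{lem:local}, $B[f]=b(f_1-f_2)^2$ for a constant $b$. Taking for $f$ the indicator function of the cylinder $1$ shows that $1/b$ is the effective resistance between the two halves of $\partial\Omega$.

The cell $F_3(K)$ is electrically equivalent to a star with three arms of resistance $\frac15$. The resistance $\varrho$ between $p_3$ and $\partial\Omega$ therefore satisfies $\varrho=\frac15+\frac12(\frac15+\frac35\varrho)$, so $\varrho=\frac37$. Hence $1/b=2(\frac15+\frac35\varrho)=\frac{32}{35}$, and the harmonic extension $u$ of $f$ has energy
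\[
\E_\Omega[u]=\frac{35}{32}\sum_{m=0}^\infty\Big(\frac53\Big)^m\sum_{\gamma\in\{1,2\}^m}(f_{\gamma1}-f_{\gamma2})^2 .
\]
In this case \eqref{eq:identity} is thus the Haar expansion of the energy found in \cite{OS}.

\end{document}
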